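\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{hyp}{Hypothesis}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Xt{\tilde{X}}
\newcommand\Lag{\mathcal{L}_0}
\newcommand\Pres{\mathcal{P}}
\newcommand\In{\mathcal{I}}
\newcommand\Tu{\mathcal{T}}
\newcommand\Sy{\mathcal{S}}
\newcommand\Id{\mathrm{Id}}
\newcommand\spt{\operatorname{supp}}

\title{Distorted plane waves in nonpositive curvature as Poincaré series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ingremeau. On a nonpositively curved manifold with Euclidean or hyperbolic ends, whose trapped set is hyperbolic and satisfies the pressure condition, distorted plane waves are convergent sums of WKB states without caustics. In particular, they are locally bounded, uniformly in the frequency. We build a single WKB state on the universal cover and sum it over the deck group. The same construction gives an approximate Green function, which shows that the sum is the distorted plane wave. No Schrödinger propagator, Fourier integral operator, hyperbolic dispersion estimate or semiclassical resolvent estimate is used.
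\end{abstract}

\section{Introduction}

Let $(X,g)$ be a complete connected Riemannian manifold of dimension $d\geq 2$ which is \emph{Euclidean near infinity}: outside a compact set, it consists of finitely many ends isometric to $\R^d\setminus B(0,R_0)$. Choose an end, a direction $\xi\in\mathbb{S}^{d-1}$, and a function $\chi_0\in C_c^\infty(X)$ equal to $1$ near the compact part. Put $E_h^0=(1-\chi_0)e^{ix\cdot\xi/h}$ on the chosen end and $E_h^0=0$ elsewhere. The \emph{distorted plane wave} is the unique solution of
\begin{equation}\label{eq:def}
(-h^2\Delta-1)E_h=0,\qquad E_h=E_h^0+E_h^1,
\end{equation}
such that $E_h^1$ satisfies the outgoing Sommerfeld condition. It depends continuously on $h>0$ in $C^\infty(X)$; see \cite[\S2]{Mel} and \cite[Chapter 4]{DZ}.

Write $K\subset S^*X$ for the union of the bounded orbits of the geodesic flow, and $\Pres(1/2)$ for the pressure defined in (\ref{eq:pressure}). The following is Theorem 1.1 of \cite{Ing2}.

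\begin{theorem}\label{th:bound}
Assume that $X$ is Euclidean near infinity, that its sectional curvature is nonpositive everywhere and negative near $K$, and that $\Pres(1/2)<0$. For all $\xi\in\mathbb{S}^{d-1}$, $\ell\in\mathbb{N}$ and $\chi\in C_c^\infty(X)$, there is $C>0$ such that
\[
\|\chi E_h\|_{C^\ell}\leq Ch^{-\ell}\qquad\text{for all } 0<h\leq 1.
\]
\end{theorem}

Behind this bound lies the main result of \cite{Ing2}, its Theorem 3.4. That theorem expands $E_h$ into WKB states, and also covers hyperbolic ends and more general incoming waves. We prove it, in that generality, as Theorem \ref{th:main} below. We do not revisit its applications to equidistribution and nodal sets.

\paragraph{Idea of the proof}
On the universal cover $\Xt$, the phase of the incoming wave extends to a smooth convex solution $\varphi$ of the eikonal equation, namely the signed distance to a half-space or a horoball. The transport equations can therefore be solved for all times. By convexity, every amplitude and every derivative of it is bounded by $J^{-1/2}$ times a subexponential factor, where $J$ is the Jacobian of the wave front. The pressure condition makes $J^{-1/2}$ summable over the deck group $\Gamma$. We thus obtain a series
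\[
u=\sum_{\gamma\in\Gamma}(e^{i\varphi/h}a)\circ\gamma
\]
which solves the equation up to $O(h^\infty)$. The distance to a point is also a convex solution of the eikonal equation, so the same series gives an outgoing Green function. Green's formula then shows that $E_h=u+O(h^\infty)$.

\paragraph{Relation to other works}
The proof in \cite{Ing2} starts from the microlocal expansion of \cite{Ing1}, which rests on the dispersion and resolvent estimates of Nonnenmacher and Zworski \cite{NZ}. The Lagrangian manifolds of that expansion are indexed by words. They are shown to be transverse to the stable manifolds and to project on $X$, and are then regrouped by passing to the universal cover. The later paper \cite{Ing3} keeps this framework, and assumes a resolvent bound in place of the pressure condition. We use no result from these four papers.

In constant curvature, the series above is the Eisenstein series studied by Guillarmou and Naud \cite{GN}. The closest precedent for our construction is due to Bonthonneau \cite{Bon}. On negatively curved manifolds with cusps, he approximates Eisenstein functions by Poincaré series of WKB states with Busemann phases. His spectral parameter stays away from the spectrum, so the uniqueness problem solved by our Proposition \ref{prop:unique} does not arise there.

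Several other ideas are borrowed. Summing the Hadamard parametrix over the deck group goes back to Bérard \cite{Ber}, and long-time WKB expansions on the universal cover appear in \cite{IV}. Building outgoing solutions from convex wave fronts is Ikawa's method \cite{Ika}. Polynomial losses in long-time WKB expansions, and the control of sums of Jacobians by covers adapted to the pressure, are familiar from \cite{AN,NZ}. Our contribution is to combine these ideas so that one elementary construction gives both the expansion and its justification.

\paragraph{Organisation of the paper}
Section \ref{sec:hyp} lists the hypotheses and Section \ref{sec:main} states the expansion. Section \ref{sec:classical} contains the geometric estimates, and Section \ref{sec:quantum} the proofs of the theorems. The appendix recalls the textbook analysis that we need.

\section{General assumptions}\label{sec:hyp}

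\subsection{Assumptions on the manifold}

We denote by $\Phi^t$ the unit speed geodesic flow on $S^*X$, and by a dot the derivative along it. We identify vectors and covectors.

\begin{hyp}[Ends]\label{hyp:ends}
The manifold $X$ is Euclidean near infinity, or hyperbolic near infinity in the sense of \cite[Appendix B]{Ing2}. It carries a smooth function $b>0$, tending to $0$ at infinity, such that for some $\epsilon_0>0$ we have on $S^*X$
\[
b\leq\epsilon_0\ \text{ and }\ \dot b=0\quad\Longrightarrow\quad\ddot b<0.
\]
\end{hyp}

In Euclidean ends one may take $b=1/|x|$. About hyperbolic ends we use only the following standard facts (see \cite[\S7]{DG}). The curvature is $-1$ outside a compact set. A geodesic going to infinity converges to a point of the boundary at infinity. Each such point has a neighbourhood isometric to a neighbourhood of a boundary point of $\mathbb{H}^d$. For both kinds of ends, the curvature tensor $R$ and all its covariant derivatives are bounded.

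For $0<\epsilon\leq\epsilon_0$, let $X_\epsilon$ be the compact set $\{b\geq\epsilon\}$, and let
\[
\In_\epsilon=\text{closure of }\bigcup_{t\geq0}\Phi^{-t}(S^*X_\epsilon).
\]

\begin{lemma}\label{lem:convex}
(a) A geodesic segment with endpoints in $X_\epsilon$ stays in $X_\epsilon$.

(b) We have $\dot b>0$ on $\In_\epsilon\cap\{b<\epsilon\}$.

(c) If $b(\rho)<\epsilon_0$ and $\dot b(\rho)>0$, then $\Phi^{-t}(\rho)$ goes to infinity as $t\to+\infty$.
\end{lemma}

\begin{proof}
Along a geodesic, every critical point of $b$ in $\{b\leq\epsilon_0\}$ is a strict local maximum. This gives (a). If $b(\rho)<\epsilon$ and $\dot b(\rho)\leq0$, then for small $s>0$ we have $b<\epsilon$ during the times $[0,s]$, and $\dot b<0$ at time $s$. These conditions are open, and they force $b$ to decrease ever after. Hence $\rho\notin\In_\epsilon$, which is (b). In case (c), $b(\Phi^{-t}\rho)$ is decreasing. If its limit were positive, the orbit would accumulate on an orbit where $b$ is a constant smaller than $\epsilon_0$, which is impossible.
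\end{proof}

\begin{hyp}[Curvature]\label{hyp:curv}
The sectional curvatures of $X$ lie in $[-b_0,0]$, where $b_0>0$.
\end{hyp}

Thus the universal cover $\pi:\Xt\to X$ is a Hadamard manifold. We shall use the following classical facts \cite{BGS}. The squared norm of a Jacobi field is convex. The distance to a closed convex subset of $\Xt$ is convex. If this subset is a smooth domain, the outward normal exponential map of its boundary is a diffeomorphism onto its complement.

Suppose that $K$ is a compact hyperbolic set, with unstable bundle $E^+$. Let $e^{\lambda_T^+(\rho)}$ be the Jacobian of $d\Phi^T_\rho$ on the sum of $E^+_\rho$ and the flow direction. Using the Sasaki distance, put $d_T(\rho,\rho')=\max_{0\leq t\leq T}d(\Phi^t\rho,\Phi^t\rho')$. Let $Z_T(\delta)$ be the supremum of $\sum_ie^{-\lambda_T^+(\rho_i)/2}$ over the finite families in $K$ whose mutual $d_T$-distances exceed $\delta$. Then
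\begin{equation}\label{eq:pressure}
\Pres=\Pres(1/2)=\lim_{\delta\to0}\limsup_{T\to\infty}\frac1T\log Z_T(\delta).
\end{equation}
This number does not depend on the metric chosen on $S^*X$. Since $Z_T(\delta)$ increases as $\delta$ decreases, the limit in $\delta$ is a supremum. If $K$ is empty, $\Pres$ may be read as any negative number.

\begin{hyp}[Trapped set]\label{hyp:trap}
The set $K$ is hyperbolic and $\Pres<0$.
\end{hyp}

\subsection{Assumptions on the distorted plane waves}

Let $P=-h^2\Delta-c_0h^2-1$, where $c_0=0$ for Euclidean ends and $c_0=(d-1)^2/4$ for hyperbolic ends. Throughout, $h\in(0,1]$. The terms \emph{tempered} and \emph{classical}, and the notations $O(h^\infty)$ and $WF_h$, are recalled in the appendix.

A \emph{half-space of $X$} is a closed domain $H\subset X$ isometric to a closed half-space of $\R^d$ or to a closed horoball of $\mathbb{H}^d$. It carries a Busemann function $\beta$, equal to a constant minus the distance to $\partial H$. We write $\Lambda_H$ for the graph of $d\beta$ over the interior of $H$.

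\begin{hyp}\label{hyp:wave}
We have $PE_h=0$ and $E_h=E_h^0+E_h^1$, where for some $\epsilon_1\in(0,\epsilon_0]$ the following holds.

(i) $E_h^0$ is a Lagrangian state associated to the graph $\Lag\subset S^*X$ of a closed one-form $\alpha$ on an open set $X_1$. That is, $E_h^0$ is supported in a fixed closed set $X_2\subset X_1$, and is locally of the form $e^{i\phi/h}a$, with $d\phi=\alpha$ and $a$ bounded in $C^\infty$.

(ii) Let $\Lag^-=\Lag\cap\{b<\epsilon_1,\ \dot b>0\}$ be the incoming part of $\Lag$. There is a half-space $H$ of $X$ such that $\Phi^{-t}$ maps each compact subset of $\Lag^-$ into $\Lambda_H$ for all large $t$.

(iii) $E_h^1$ is tempered, and $\dot b\leq0$ on $WF_h(E_h^1)\cap S^*X\cap\{b<\epsilon_1\}$.
\end{hyp}

Let $X^-$ be the open set over which $\Lag^-$ lies. For $x\in X^-$ and $t$ large, the number $\beta^-(x)=\beta\big(\Phi^{-t}(x,\alpha(x))\big)+t$ does not depend on $t$, and it defines a primitive of $\alpha$. Therefore
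\begin{equation}\label{eq:incoming}
E_h^0=e^{i\beta^-/h}a^0\quad\text{on }X^-,
\end{equation}
with $a^0$ bounded in $C^\infty(X^-)$. We say that $E^0_h$ is \emph{classical} if $a^0$ is. The plane wave in (\ref{eq:def}) satisfies (i) and (ii), with $H=\{x\cdot\xi\leq-R_0-1\}$ and $\beta=x\cdot\xi$, and it is classical.

Conditions (i) and (iii) are contained in \cite[Hypothesis 2.7]{Ing2}. In place of (ii), that paper assumes (\ref{eq:nonexp}) below, which is its Hypothesis 2.8. Its other assumptions, on the invariance of $\Lag$ and on the injectivity radius, will not be needed.

\begin{lemma}\label{lem:compare}
Condition (ii) holds if, with distances measured between base points,
\begin{equation}\label{eq:nonexp}
d(\Phi^{-t}\rho,\Phi^{-t}\rho')\leq d(\rho,\rho')\qquad\text{for all }\rho,\rho'\in\Lag,\ t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\Lag^-$ contains a point $\rho_0$. By Lemma \ref{lem:convex}(c), its backward ray goes to infinity. It is therefore eventually a half-line in a Euclidean end, or it converges to a boundary point of a hyperbolic end. In both cases it ends in $\Lambda_H$ for some half-space $H$.

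For $\rho$ in a compact subset of $\Lag^-$, (\ref{eq:nonexp}) gives $d(\Phi^{-t}\rho,\Phi^{-t}\rho_0)\leq D$ for some $D$ and all $t\geq0$. For large $t$, the closed ball of radius $D$ around $\Phi^{-t}\rho_0$ lies in the interior of $H$. From then on, the two rays are asymptotic in $\R^d$ or $\mathbb{H}^d$, so $\Phi^{-t}\rho\in\Lambda_H$.
\end{proof}

\section{Main results}\label{sec:main}

Let $\Gamma$ be the deck group of $\pi$. Fix $o\in\Xt$ and put $n(\gamma)=\lfloor d(o,\gamma o)\rfloor$. By volume comparison, the number of $\gamma$ with $n(\gamma)\leq N$ grows at most exponentially in $N$.

Fix a component $\tilde H$ of $\pi^{-1}(H)$, and define $\varphi$ on $\Xt$ by
\begin{equation}\label{eq:phase}
\varphi=\beta\circ\pi\ \text{ on }\tilde H,\qquad\varphi=\beta|_{\partial H}+d(\cdot,\tilde H)\ \text{ elsewhere.}
\end{equation}

\begin{theorem}\label{th:main}
Assume Hypotheses \ref{hyp:ends}--\ref{hyp:wave}. Let $\chi\in C_c^\infty(X)$ be supported in an open set over which $\pi$ has a smooth section $s$. The functions $\varphi_\gamma=\varphi\circ\gamma\circ s$, $\gamma\in\Gamma$, are smooth, and there are amplitudes $a_\gamma(x;h)$ supported in $\spt\chi$, classical if $E_h^0$ is, with the following properties.

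(a) For all $\ell\in\mathbb{N}$ and $r>0$, there is $M>0$ such that, as $h\to0$,
\[
\Big\|\chi E_h-\sum_{n(\gamma)\leq M|\log h|}e^{i\varphi_\gamma/h}a_\gamma\Big\|_{C^\ell}=O(h^r).
\]
The sum over all of $\Gamma$ converges in $C^\infty$ and equals $\chi E_h+O(h^\infty)$.

(b) For all $\ell\in\mathbb{N}$ and $\eta>0$, there is $C>0$ such that, for all $n$ and $h$,
\[
\sum_{n(\gamma)=n}\|a_\gamma\|_{C^\ell}\leq Ce^{n(\Pres+\eta)}.
\]

(c) There is $c>0$ such that, for all $\gamma\neq\gamma'$ and $x\in\spt\chi$,
\[
|d\varphi_\gamma(x)-d\varphi_{\gamma'}(x)|\geq c\,e^{-\sqrt{b_0}\max(n(\gamma),n(\gamma'))}.
\]

(d) For each $k\geq1$, there are $C,m$ such that $|\nabla^k\varphi_\gamma|\leq C(1+n(\gamma))^m$ on $\spt a_\gamma$, for all $\gamma$.
\end{theorem}

The section $s$ exists whenever $\spt\chi$ lies in a given compact set and has small enough diameter. In view of Lemma \ref{lem:compare}, statements (a)--(c) give \cite[Theorem 3.4]{Ing2}, with $\Gamma$ as the index set. Statement (d) replaces an intermediate result, \cite[Theorem 3.3]{Ing2}, where the bound on the phases is uniform in the index. The polynomial bound is all that is needed.

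\begin{corollary}\label{cor:bound}
Under Hypotheses \ref{hyp:ends}--\ref{hyp:wave}, we have $\|\chi E_h\|_{C^\ell}\leq C_{\ell,\chi}h^{-\ell}$ for every $\chi\in C_c^\infty(X)$ and $\ell\in\mathbb{N}$.
\end{corollary}

\begin{proof}
By a partition of unity, we may assume that Theorem \ref{th:main} applies to $\chi$. By (d), the $C^\ell$ norm of $e^{i\varphi_\gamma/h}a_\gamma$ is at most $Ch^{-\ell}(1+n(\gamma))^m\|a_\gamma\|_{C^\ell}$. Sum these bounds using (b), with $\eta<|\Pres|$.
\end{proof}

\section{Propagation of convex wave fronts}\label{sec:classical}

\subsection{The incoming phase}

\begin{lemma}\label{lem:phase}
The function (\ref{eq:phase}) is smooth and convex, and $|d\varphi|=1$. The sets $\gamma\tilde H$, $\gamma\in\Gamma$, are pairwise disjoint. There is a smooth section $\sigma$ of $\pi$ over $X^-$ such that $\varphi\circ\sigma=\beta^-$.
\end{lemma}

\begin{proof}
As $H$ is simply connected, $\pi$ maps $\tilde H$ isometrically onto $H$, and the translates of $\tilde H$ are disjoint. Two points of $\tilde H$ are joined by a geodesic inside $\tilde H$, so $\tilde H$ is convex. Up to a constant, $\varphi$ is the signed distance to $\partial\tilde H$. By the facts recalled after Hypothesis \ref{hyp:curv}, it is smooth, $|d\varphi|=1$, and $\nabla^2\varphi\geq0$ outside $\tilde H$. The last inequality also holds in $\tilde H$, where $\varphi$ is a Busemann function of the model space.

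The gradient lines of $\varphi$ are complete geodesics. Given $x\in X^-$, lift $\Phi^{-t}(x,\alpha(x))$ to $\tilde H$, for $t$ large. Then apply $\Phi^t$, and call $\sigma(x)$ the base point. This point does not depend on $t$, is smooth in $x$, and satisfies $\varphi(\sigma(x))=\beta^-(x)$.
\end{proof}

\subsection{Growth of the derivatives}\label{sec:growth}

From now until the end of Section \ref{sec:series}, $\varphi$ denotes one of the following \emph{convex phases}: the function (\ref{eq:phase}) plus a constant, or $d(\cdot,y)-1$ with $y\in\Xt$. Near $\{\varphi\geq0\}$, it is smooth and satisfies
\[
|V|=1,\qquad U\geq0,\qquad\text{where }V=\nabla\varphi,\quad U=\nabla^2\varphi.
\]
Let $\tau_t$ be the flow of $V$. Its orbits are geodesics, and $(z,t)\mapsto\tau_tz$ is a diffeomorphism from $\{\varphi=0\}\times[0,\infty)$ onto $\{\varphi\geq0\}$. For a function $q$ on $\{\varphi\geq0\}$, put
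\[
(V^{-1}q)(\tau_tz)=\int_0^tq(\tau_sz)\,ds.
\]
The Jacobian of the front is $J=\exp(V^{-1}\Delta\varphi)$. It is nondecreasing along rays, and $J\geq1$.

Fix a compact set $\Sigma\subset\{\varphi=0\}$, and let $\Tu=\bigcup_{t\geq0}\tau_t\Sigma$. Let $\Sy$ be the algebra of smooth functions on $\{\varphi\geq0\}$ for which the seminorms
\[
\sup_{\Tu}e^{-\eta\varphi}|\nabla^kq|,\qquad k\in\mathbb{N},\ \eta>0,
\]
are finite. All the constants below depend on $(\varphi,\Sigma)$ only through a compact set containing $\Sigma$ and bounds for the derivatives of $\varphi$ on $\Sigma$. For the phases $d(\cdot,y)-1$, they are therefore \emph{uniform for $y$ in a compact set}.

\begin{lemma}\label{lem:growth}
For each $k\geq1$, we have $|\nabla^k\varphi|\leq C_k(1+\varphi)^{m_k}$ on $\Tu$ for some $C_k,m_k$. The operator $V^{-1}$ is continuous on $\Sy$. In particular $\log J\in\Sy$.
\end{lemma}

\begin{proof}
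For a covariant $k$-tensor $A$, consider the Lie derivative
\[
DA=\nabla_VA+\sum_{i=1}^kA(\cdot,\dots,U\cdot,\dots,\cdot),
\]
where $U$ acts on the $i$-th argument. Since $U\geq0$, we have $\frac12V|A|^2\leq\langle DA,A\rangle$, and hence
\begin{equation}\label{eq:transport}
|A|(\tau_tz)\leq|A|(z)+\int_0^t|DA|(\tau_sz)\,ds.
\end{equation}

The Riccati equation $\nabla_VU+U^2+R(\cdot,V)V=0$ and the inequality $\operatorname{tr}U^3\geq0$ give $\frac12V|U|^2\leq C|U|$. This settles the case $k=2$.

For $k\geq3$, apply $\nabla^k$ to the equation $\frac12|d\varphi|^2=\frac12$. Consider the terms of the Leibniz formula in which one factor $d\varphi$ is differentiated at most once. Their sum is $D\nabla^k\varphi$, up to reordering the derivatives. Reordering produces only curvature terms involving fewer than $k$ derivatives of $\varphi$, and the remaining Leibniz terms also involve fewer than $k$ derivatives. So $D\nabla^k\varphi$ is a polynomial in the $\nabla^j\varphi$, $1\leq j<k$, and in the derivatives of $R$. The first claim follows from (\ref{eq:transport}) by induction.

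Now let $w=V^{-1}q$, and apply $\nabla^k$ to $\langle dw,d\varphi\rangle=q$. The same expansion gives
\[
|D\nabla^kw|\leq|\nabla^kq|+C(1+\varphi)^m\sum_{j<k}|\nabla^jw|\qquad\text{on }\Tu.
\]
On $\Sigma$, the derivatives of $w$ are bounded in terms of those of $q$. The continuity of $V^{-1}$ follows from (\ref{eq:transport}), again by induction on $k$.
\end{proof}

\subsection{Summing the Jacobians}

We first show that all convex fronts spread at least as fast as the unstable manifolds, up to a polynomial factor. Let $\rho\in S^*X$, and trivialise the normal bundle of its geodesic by parallel transport. For an endomorphism $U_0$ of $\rho^\perp$, let $Y_{U_0}(t)$ be the matrix solution of the Jacobi equation with $Y_{U_0}(0)=\Id$ and $Y_{U_0}'(0)=U_0$. Put
\[
j_T(\rho)=\det Y_0(T).
\]
This is a continuous function on $S^*X$.

\begin{lemma}\label{lem:jacobian}
Let $T>0$. If $\varphi(x)\geq0$ and $\rho$ is the projection of $(x,d\varphi(x))$, then $J(\tau_Tx)\geq j_T(\rho)J(x)$. Moreover, there is $C$ independent of $T$ such that $e^{\lambda_T^+}\leq C(1+T)^{d-1}j_T$ on $K$.
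\end{lemma}

\begin{proof}
For each vector $v$, the function $|Y_0(t)v|^2$ is convex and critical at $0$, so $|Y_0(t)v|\geq|v|$. Wronskians are constant, so $Y_0^*Y_0'=Y_0'^*Y_0$ and $Y_0^*Y_{U_0}'-Y_0'^*Y_{U_0}=U_0$. Therefore $(Y_0^{-1}Y_{U_0})'=(Y_0^*Y_0)^{-1}U_0$, and
\begin{equation}\label{eq:det}
\det Y_{U_0}(T)=j_T(\rho)\det(\Id+M_TU_0),\qquad M_T=\int_0^T(Y_0^*Y_0)^{-1}dt,\qquad0<M_T\leq T\,\Id.
\end{equation}
For $U_0=U(x)|_{\rho^\perp}$, the left-hand side is $J(\tau_Tx)/J(x)$. Since $U_0\geq0$, we have $\det(\Id+M_TU_0)=\det(\Id+M_T^{1/2}U_0M_T^{1/2})\geq1$. This proves the first claim.

Let $\rho\in K$. A vector of $E_\rho^+$ corresponds to a normal Jacobi field tending to $0$ as $t\to-\infty$. By convexity, such a field cannot vanish at $t=0$ unless it is zero. As $\dim E_\rho^+=d-1$, it follows that $E_\rho^+$ is the graph of an endomorphism $U^+_\rho$ of $\rho^\perp$. This endomorphism is bounded on $K$, because $E^+$ is continuous. Hence $e^{\lambda_T^+(\rho)}\leq C|\det Y_{U_\rho^+}(T)|$, and the second claim follows from (\ref{eq:det}).
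\end{proof}

Let $B\subset\Xt$ be compact. If $x=\tau_tz\in\gamma B\cap\Tu$ with $z\in\Sigma$, then $\varphi(x)=t=d(z,x)$. Consequently, for some $C_0$,
\begin{equation}\label{eq:length}
|\varphi-n(\gamma)|\leq C_0\qquad\text{on }\gamma B\cap\Tu.
\end{equation}

\begin{proposition}\label{prop:sum}
For every $\eta>0$, there is $C>0$ such that, with $\sup\emptyset=0$,
\[
\sum_{n(\gamma)=n}\ \sup_{\gamma B\cap\Tu}J^{-1/2}\leq Ce^{n(\Pres+\eta)}\qquad\text{for all }n\in\mathbb{N}.
\]
\end{proposition}

\begin{proof}
Choose $\epsilon$ with $\pi(\Sigma\cup B)\subset X_\epsilon$, and $\delta>0$ such that $2\delta$ is smaller than the injectivity radius at every point of $X_\epsilon$.

\emph{A cover of $K$.} Given $T$, choose points $\rho_1,\rho_2,\dots$ successively, with $\rho_i$ minimising $j_T$ on the compact set
\[
\{\rho\in K;\ d_T(\rho,\rho_l)\geq\delta\text{ for all }l<i\}.
\]
The process stops after finitely many steps, and the open sets
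\[
W_i=\{\rho\in S^*X;\ d_T(\rho,\rho_i)<\delta,\ j_T(\rho)>j_T(\rho_i)/2\}
\]
cover $K$: a point $\rho\in K$ belongs to $W_i$ for the first $i$ such that $d_T(\rho,\rho_i)<\delta$. By Lemma \ref{lem:jacobian} and (\ref{eq:pressure}), we can fix $T$ so large that
\begin{equation}\label{eq:onestep}
\sum_i\big(j_T(\rho_i)/2\big)^{-1/2}\leq C(1+T)^{(d-1)/2}Z_T(\delta/2)\leq e^{T(\Pres+\eta)}.
\end{equation}
An orbit that stays over $X_\epsilon$ for all times lies in $K$. By compactness, there is thus $t_0$ such that $\rho\in\bigcup_iW_i$ whenever $\Phi^t\rho$ lies over $X_\epsilon$ for $|t|\leq t_0$.

\emph{Coding the rays.} Let $m=\lfloor(n-C_0-2t_0)/T\rfloor$. Since $J\geq1$, we may assume that $m\geq1$. For each $\gamma$ contributing to the sum, choose $x_\gamma\in\gamma B\cap\Tu$ where the supremum is attained. Let $c_\gamma$ be the ray from $\Sigma$ to $x_\gamma$. Its projection stays in $X_\epsilon$ by Lemma \ref{lem:convex}(a), and its length is at least $2t_0+mT$ by (\ref{eq:length}). We can therefore choose a word $(i_0,\dots,i_{m-1})$ such that the projection of $\dot c_\gamma(t_0+lT)$ lies in $W_{i_l}$ for each $l$. Lemma \ref{lem:jacobian} gives
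\begin{equation}\label{eq:word}
J(x_\gamma)\geq\prod_{l=0}^{m-1}\big(j_T(\rho_{i_l})/2\big).
\end{equation}

\emph{Multiplicity of a word.} Suppose that $\gamma$ and $\gamma'$ receive the same word. The projections of $c_\gamma(t)$ and $c_{\gamma'}(t)$ are then at distance less than $2\delta$ for $t_0\leq t\leq t_0+mT$. By the choice of $\delta$, a single $\gamma_0\in\Gamma$ satisfies $d(c_\gamma(t),\gamma_0c_{\gamma'}(t))<2\delta$ on this whole interval. At its two ends we obtain
\[
d(o,\gamma_0o)\leq C\qquad\text{and}\qquad d(\gamma o,\gamma_0\gamma'o)\leq C,
\]
with $C$ independent of $n$. So $\gamma_0$ and $\gamma^{-1}\gamma_0\gamma'$ belong to a fixed finite set, and each word is used a bounded number of times.

By (\ref{eq:word}) and (\ref{eq:onestep}), the sum is at most $Ce^{mT(\Pres+\eta)}$. As $|mT-n|$ is bounded, the proposition follows.
\end{proof}

\section{Proofs of the results on distorted plane waves}\label{sec:quantum}

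\subsection{Outgoing solutions}\label{sec:series}

For a function $w$ on $\Xt$, let $\pi_*w$ be the function on $X$ whose lift is $\sum_\gamma w\circ\gamma$.

\begin{proposition}\label{prop:series}
Let $\varphi$ be a convex phase. Let $f=f_h$ be bounded in $C^\infty$ and supported in a fixed compact set $S\subset\{\varphi>0\}$. Let $\Sigma$ be the image of $S$ in $\{\varphi=0\}$ along the rays. There is $a=a_h\in C^\infty(\Xt)$, supported in $\bigcup_{t\geq0}\tau_tS\subset\Tu$ and classical if $f$ is, with the following properties.

(a) For every compact set $B\subset\Xt$, every $\ell$ and every $\eta>0$,
\[
\sum_{n(\gamma)=n}\|a\circ\gamma\|_{C^\ell(B)}\leq Ce^{n(\Pres+\eta)}.
\]

(b) The series $u=\pi_*(e^{i\varphi/h}a)$ converges in $C^\infty(X)$, its local $C^\ell$ norms are $O(h^{-\ell})$, and
\[
Pu=h\,\pi_*(e^{i\varphi/h}f)+O(h^\infty).
\]

(c) If $\pi(S)\subset X_\epsilon$, then $\|A\bar u\|_{L^2}=O(h^\infty)$ for every compactly supported $A\in\Psi_h^0(X)$ with $WF_h(A)\cap\In_\epsilon=\emptyset$.

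For $\varphi=d(\cdot,y)-1$, the estimates are uniform for $y$ in a compact set, provided the bounds on $f$ and $S$ are.
\end{proposition}

\begin{proof}
The operator $L=J^{1/2}(\Delta+c_0)J^{-1/2}$ is continuous on $\Sy$, since its coefficients are polynomials in the derivatives of $\log J\in\Sy$. From $|V|=1$ and $V\log J=\Delta\varphi$, we get
\begin{equation}\label{eq:conj}
P(e^{i\varphi/h}J^{-1/2}q)=e^{i\varphi/h}J^{-1/2}(-2ihVq-h^2Lq).
\end{equation}
Define
\[
q_0=\tfrac i2V^{-1}(J^{1/2}f),\qquad q_{j+1}=\tfrac i2V^{-1}Lq_j.
\]
Each $q_j$ is supported in $\bigcup_{t\geq0}\tau_tS$ and, by Lemma \ref{lem:growth}, is bounded in $\Sy$ uniformly in $h$. The topology of $\Sy$ is given by countably many seminorms. Borel's construction therefore gives a function $q$, with the same support property, such that $q-\sum_{j<N}h^jq_j=O(h^N)$ in $\Sy$ for every $N$. If $f$ is classical, so is $q$. Put $a=J^{-1/2}q$, extended by zero. By (\ref{eq:conj}),
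\[
P(e^{i\varphi/h}a)=he^{i\varphi/h}f+e^{i\varphi/h}J^{-1/2}\tilde q,
\]
where $\tilde q$ is supported in $\Tu$ and is $O(h^\infty)$ in $\Sy$.

Since $\log J\in\Sy$, we have $|\nabla^ka|\leq C_{k,\eta}e^{\eta\varphi}J^{-1/2}$ on $\Tu$ for all $k$ and $\eta>0$. Thus (a) follows from (\ref{eq:length}) and Proposition \ref{prop:sum}. The same argument applies to $J^{-1/2}\tilde q$, with an extra factor $O(h^\infty)$.

On $B\cap\spt(a\circ\gamma)$, the derivatives of $\varphi\circ\gamma$ are bounded by powers of $1+n(\gamma)$, by Lemma \ref{lem:growth} and (\ref{eq:length}). Because $\Pres<0$, the series may then be differentiated term by term, which gives (b).

Finally, if $x\in\spt a$, the geodesic starting from $(x,-d\varphi(x))$ meets $S$ at a nonnegative time. So this covector projects into $\In_\epsilon$. Apply Lemma \ref{lem:nonstat} to each term of $\bar u$, after a partition of unity, and sum using (a). This gives (c).
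\end{proof}

Adding a constant to $\varphi$ multiplies both sides of the equation in (b) by the same number. We shall therefore use the proposition directly with the phases (\ref{eq:phase}) and $d(\cdot,y)$.

\subsection{Uniqueness}

The next proposition says that a function is determined on a compact set by the sources which can reach that set.

\begin{proposition}\label{prop:unique}
Let $Q\subset X$ be compact, and let $\epsilon\leq\epsilon_0$ be such that $X_\epsilon$ contains every point at distance at most $2$ from $Q$. Let $v=v_h$ be tempered and supported in a fixed compact set. Suppose that
\[
\sup_{X_\epsilon}|Pv|=O(h^\infty)\qquad\text{and}\qquad WF_h(Pv)\cap\In_\epsilon=\emptyset.
\]
Then $\sup_Q|v|=O(h^\infty)$. The same holds if $h$ is restricted to a sequence tending to $0$.
\end{proposition}

\begin{proof}
Let $y$ range over a compact subset of $\Xt$ which projects onto $Q$. All estimates will be uniform in $y$. Fix $N$, and take $G_y$ and $f_y$ from Lemma \ref{lem:hadamard}. Let $u_y$ be given by Proposition \ref{prop:series}, for the phase $d(\cdot,y)$ and the source $f_y$. Then, locally uniformly on $X$,
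\[
P\big(\pi_*G_y-h^{-(d+1)/2}u_y\big)=\delta_{\pi(y)}+O(h^N).
\]
Pairing with $v$ gives
\begin{equation}\label{eq:green}
v(\pi(y))=\int_X(\pi_*G_y)\,Pv-h^{-(d+1)/2}\int_Xu_y\,Pv+O(h^N)\|v\|_{L^1}.
\end{equation}
The first integral is $O(h^\infty)$, because $\pi_*G_y$ is supported in $X_\epsilon$ and has polynomially bounded $L^1$ norm.

For the second one, choose a real $\theta\in C_c^\infty(X)$ equal to $1$ on the support of $v$. Choose a compactly supported $A\in\Psi_h^0(X)$, microlocally equal to $\Id$ near the compact set $\In_\epsilon\cap T^*(\spt\theta)$, such that $APv=O(h^\infty)$. Then
\[
\int_Xu_y\,Pv=\langle APv,\theta\bar u_y\rangle+\langle Pv,\theta(\Id-A^*)\theta\bar u_y\rangle=O(h^\infty),
\]
by Proposition \ref{prop:series}(b) and (c). As $v$ is tempered and $N$ is arbitrary, (\ref{eq:green}) gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $\varphi$ again be the function (\ref{eq:phase}). Let $Q$ be a compact neighbourhood of $\spt\chi$, and take $\epsilon\leq\epsilon_1$ as in Proposition \ref{prop:unique}. Choose $\theta\in C_c^\infty(X)$ equal to $1$ near $X_\epsilon$. Choose $\epsilon'<\epsilon$ with $\spt\theta\subset X_{\epsilon'}$, and $\theta'\in C_c^\infty(X)$ equal to $1$ near $X_{\epsilon'}$.

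\paragraph{The source}
The set
\[
Z=\{x\in X_2\cap\spt d\theta;\ (x,\alpha(x))\in\In_\epsilon\}
\]
is compact, and it lies in $X^-$ by Lemma \ref{lem:convex}(b). Take $\psi\in C_c^\infty(X^-)$ equal to $1$ near $Z$. By (\ref{eq:incoming}) and Lemma \ref{lem:phase},
\[
\psi[P,\theta]E_h^0=h\,\pi_*(e^{i\varphi/h}f),
\]
where $f$ is bounded in $C^\infty$, supported in $\sigma(\spt\psi\cap\spt\theta)$, and classical if $E_h^0$ is. Let $a$ and $u$ be given by Proposition \ref{prop:series} for this source.

\paragraph{Comparison with $E_h$}
The function $v=\theta E_h-\theta'u$ is tempered and compactly supported, and
\[
Pv=(1-\psi)[P,\theta]E_h^0+[P,\theta]E_h^1-[P,\theta']u+O(h^\infty).
\]
The three terms vanish near $X_\epsilon$, and their wave front sets avoid $\In_\epsilon$. For the first term, this is the choice of $\psi$. For the second, it follows from Hypothesis \ref{hyp:wave}(iii) and Lemma \ref{lem:convex}(b). For the third, Proposition \ref{prop:series}(c) gives $WF_h(\bar u)\subset\In_{\epsilon'}$. Complex conjugation reverses the momenta, so $\dot b<0$ on $WF_h(u)$ outside $X_{\epsilon'}$, whereas $\dot b>0$ on $\In_\epsilon$ there.

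Proposition \ref{prop:unique} now gives $\sup_Q|E_h-u|=O(h^\infty)$. Since $E_h-u$ is tempered, interpolation shows that $\chi(E_h-u)=O(h^\infty)$ in every $C^\ell$ norm.

\paragraph{The expansion}
Put $a_\gamma=\chi\cdot(a\circ\gamma\circ s)$, so that $\chi u=\sum_\gamma e^{i\varphi_\gamma/h}a_\gamma$. Statement (b) follows from Proposition \ref{prop:series}(a), and statement (d) from Lemma \ref{lem:growth} and (\ref{eq:length}). They show that the terms with $n(\gamma)>M|\log h|$ contribute $O(h^{M|\Pres|/2-\ell})$ in $C^\ell$. This proves (a).

\paragraph{Separation of the phases}
Let $x\in\spt\chi$ and $\gamma\neq\gamma'$. As $\varphi$ is $1$-Lipschitz, we have $\varphi_\gamma(x)\leq n(\gamma)+C$. Take $t=\max(n(\gamma),n(\gamma'))+C'$, with $C'$ a large constant. The point $\exp_{s(x)}(-t\nabla(\varphi\circ\gamma))$ then lies in $\gamma^{-1}\tilde H$, at distance at least $1$ from its boundary. The corresponding point for $\gamma'$ lies in the disjoint set $\gamma'^{-1}\tilde H$. The two points are therefore at distance at least $1$.

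By Rauch's comparison theorem, $\exp_{s(x)}$ is Lipschitz on the ball of radius $t$, with constant $\sinh(\sqrt{b_0}\,t)/(\sqrt{b_0}\,t)$. Hence
\[
1\leq\frac{\sinh(\sqrt{b_0}\,t)}{\sqrt{b_0}}\,|d\varphi_\gamma(x)-d\varphi_{\gamma'}(x)|,
\]
which gives (c). \qed

\subsection{Proof of Theorem \ref{th:bound}}

Negative curvature near $K$ implies that $K$ is hyperbolic, by the usual cone argument \cite[\S17.6]{KH}. By Corollary \ref{cor:bound}, it only remains to check Hypothesis \ref{hyp:wave}(iii). We do so with Proposition \ref{prop:unique} and a standard normalisation argument.

Write $X(t)$ for the union of the compact part of $X$ and the regions $|x|\leq t$ in the ends. Choose $R_1$ with $\spt\chi_0\subset X(R_1)$, and choose $\theta_0\in C_c^\infty(X(R_1+1))$ equal to $1$ near $X(R_1)$. Put
\[
Q=X(R_1+2),\qquad\kappa_h=\|E_h\|_{L^2(Q)},\qquad w=-[P,\theta_0]E_h^1.
\]
Interior elliptic estimates give $\|w\|_{L^2}\leq C(1+\kappa_h)$.

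In each end, $(1-\theta_0)E_h^1$ extends by zero to an outgoing solution on $\R^d$ of the equation with source $w$. It is thus the convolution of $w$ with the free outgoing Green function $h^{-2}F_0$ of the appendix. For $|x|\geq R_1+2$, we obtain
\[
E_h^1(x)=h^{-(d+1)/2}\int_{|x'|\leq R_1+1}e^{i|x-x'|/h}\,m_0(|x-x'|;h)\,w(x')\,dx',
\]
with $m_0$ bounded in $C^\infty((0,\infty))$. Together with elliptic estimates for $E_h$, this shows that $E_h^1/(1+\kappa_h)$ is tempered. The phase has gradient $(x-x')/|x-x'|$, whose scalar product with $x$ is positive. By Lemma \ref{lem:nonstat}, applied for each $x'$, we have $\dot b<0$ on the wave front set of $E_h^1/(1+\kappa_h)$ over $X\setminus Q$. So Hypothesis \ref{hyp:wave}(iii) holds as soon as $\kappa_h$ is bounded by a power of $1/h$.

Suppose that it is not. As $\kappa_h$ is continuous, there is a sequence $h_j\to0$ with $\kappa_{h_j}\geq h_j^{-j}$. Along this sequence, $E_h^0/\kappa_h=O(h^\infty)$. Take $\epsilon$ as in Proposition \ref{prop:unique}, and $\theta\in C_c^\infty(X)$ equal to $1$ near $X_\epsilon$. Then $v=\theta E_h/\kappa_h$ is tempered, and
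\[
Pv=[P,\theta]E_h^1/\kappa_h+O(h^\infty).
\]
By Lemma \ref{lem:convex}(b), Proposition \ref{prop:unique} applies and gives $\sup_Q|v|=O(h^\infty)$. This contradicts $\|v\|_{L^2(Q)}=1$. \qed

\appendix
\section{Tools from semiclassical analysis}

\subsection{Wave front sets}

A family of smooth functions is \emph{tempered} if each of its local $C^\ell$ norms is bounded by a power of $1/h$. For solutions of $PE_h=0$, elliptic estimates show that this is equivalent to the usual condition in negative Sobolev spaces. A family is $O(h^\infty)$ if all its local $C^\ell$ norms are $O(h^N)$ for every $N$. An amplitude is \emph{classical} if it has an asymptotic expansion in $C^\infty$ in nonnegative integer powers of $h$.

We write $\Psi_h^0(X)$ for the semiclassical pseudodifferential operators of order $0$; see \cite{Zw}. A point of $T^*X$ lies outside $WF_h(v)$ if $Av=O(h^\infty)$ for every $A\in\Psi_h^0(X)$ microsupported close enough to it. If a compact set is disjoint from $WF_h(v)$, some $A$ which is microlocally equal to $\Id$ near that set satisfies $Av=O(h^\infty)$.

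\begin{lemma}\label{lem:nonstat}
Let $A\in\Psi_h^0(X)$ be compactly supported, and let $Z\subset S^*X$ be a closed set disjoint from $WF_h(A)$. For every $N$, there are $C$ and $m$ such that
\[
\|A(e^{i\phi/h}a)\|_{L^2}\leq Ch^N\|a\|_{C^m}\big(1+\|d\phi\|_{C^m(\spt a)}\big)^m
\]
whenever $a$ is supported in a given compact subset of a chart, $\phi$ is real, and $(x,d\phi(x))\in Z$ for all $x\in\spt a$.
\end{lemma}

\begin{proof}
Up to an operator of norm $O(h^\infty)$, the kernel of $A$ in the chart is
\[
(2\pi h)^{-d}\int e^{i(x-x')\cdot\zeta/h}p(x',\zeta;h)\,d\zeta,
\]
where $p$ vanishes near $Z$. On the support of $p(x',\zeta;h)a(x')$, we have $|d\phi(x')-\zeta|\geq c(1+|\zeta|)$. Integrate by parts $N+d+1$ times in $x'$.
\end{proof}

\subsection{The Hadamard parametrix}

\begin{lemma}\label{lem:hadamard}
Let $y$ range over a compact subset of $\Xt$, put $r=d(\cdot,y)$, and let $N\in\mathbb{N}$. There are functions $G_y$, supported in $\{r\leq2\}$, and $f_y$, supported in $\{5/4\leq r\leq7/4\}$, such that
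\[
PG_y=\delta_y+h^{-(d-1)/2}e^{ir/h}f_y+O_{L^\infty}(h^N).
\]
Moreover, $\|G_y\|_{L^1}=O(h^{-(d+1)/2})$ and $f_y$ is bounded in $C^\infty$. All the bounds are uniform in $y$.
\end{lemma}

\begin{proof}
We quote Hadamard's construction from \cite[\S17.4]{Hor}. Let $k=1/h$. The radial functions $F_\nu=\nu!(-\Delta_{\R^d}-k^2-i0)^{-\nu-1}\delta_0$ are given in terms of Hankel functions by
\[
F_\nu(r)=C_{d,\nu}\,(k/r)^{d/2-1-\nu}H^{(1)}_{d/2-1-\nu}(kr).
\]
Since $\exp_y$ is a diffeomorphism, there are functions $u_\nu$, smooth on $\Xt\times\Xt$ and independent of $k$, such that for every $n$
\[
(-\Delta-c_0-k^2)\sum_{\nu=0}^nu_\nu F_\nu(r)=\delta_y-F_n(r)\,(\Delta+c_0)u_n.
\]
In \cite{Hor}, the spectral parameter lies off the positive axis. The identity passes to the limit because the $F_\nu$ converge in $L^1_{loc}$.

The standard asymptotics of Hankel functions give three estimates. First, $F_\nu=k^{(d-3)/2-\nu}e^{ikr}m_\nu(r;h)$, with $m_\nu$ bounded in $C^\infty((0,\infty))$. Second, $\|F_\nu\|_{L^1(r\leq2)}=O(k^{(d-3)/2})$. Third, $\sup_{r\leq2}|F_n|=O(k^{(d-3)/2-n})$ if $n\geq d$.

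Take $n$ large, and a smooth function $\vartheta$ equal to $1$ on $[0,5/4]$ and to $0$ on $[7/4,\infty)$. Then $G_y=k^2\vartheta(r)\sum_{\nu\leq n}u_\nu F_\nu(r)$ has the required properties, with $f_y$ coming from the commutator $[-\Delta,\vartheta(r)]$.
\end{proof}

\end{document}
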